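\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=false]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\def\bP{{\mathbb P}}
\def\bZ{{\mathbb Z}}
\def\bR{{\mathbb R}}
\def\bC{{\mathbb C}}
\def\cO{{\mathcal O}}
\def\rH{{\mathrm H}}
\def\CH{\mathrm{CH}}
\def\bCH{\mathbf{CH}}
\def\Pic{\mathrm{Pic}}
\def\IJ{\mathrm{IJ}}
\def\pr{\mathrm{pr}}

\title[Intermediate Jacobian torsors]{Intermediate Jacobian torsors without resolution of indeterminacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

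\begin{abstract}
We give a short proof of the intermediate Jacobian torsor obstruction to projective linearizability of finite group actions on threefolds. It uses neither weak factorization nor resolution of indeterminacy.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Let $G$ be a finite group acting regularly on a smooth projective threefold $X$ over $\bC$. The action is {\em projectively linearizable} if $X$ is equivariantly birational to $\bP^3$, for some regular action of $G$ on $\bP^3$. Ciurca, Tanimoto, and Tschinkel \cite{CTT} obtained an obstruction to this property from the group scheme $\bCH^2_{X/\bC}$ of codimension-two cycles, whose connected components are torsors under the intermediate Jacobian $\IJ(X)$. It refines the Clemens--Griffiths criterion \cite{CG}, and is modeled on the obstructions to rationality over nonclosed fields in \cite{HT} and \cite{BW}.

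There are two approaches to this obstruction in the literature:
\begin{itemize}
\item The proof in \cite{CTT}, extended to other ground fields in \cite{Abe}, rests on functorial weak factorization \cite{AT}. Chow groups are followed through blowups and blowdowns, and the Torelli theorem is used to cancel curves at the blowdowns.
\item Scavia \cite[Section 3]{Scavia}, adapting \cite{BW}, has a shorter argument, which rests on functorial resolution of indeterminacy. The blowup formula for Chow schemes makes $\bCH^2_{X/\bC}$ a direct factor of the Picard scheme of a curve. Torsors under the Jacobian of a connected curve of genus $\ge 2$ are then identified via the Torelli theorem and group cohomology.
\end{itemize}
Both depend on an equivariant form of Hironaka's theorem. We show that the birational map does not have to be resolved at all.

\subsection*{Main results and constructions}
The following statement contains \cite[Theorems 1.1 and 3.3]{CTT}:

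\begin{theorem}[Theorem~\ref{thm:torsors}]
\label{thm:main}
Assume that the $G$-action on $X$ is projectively linearizable. Then there are a smooth projective $G$-curve $C$, not necessarily connected, and a $G$-equivariant homomorphism
\[
\Phi:\bCH^2_{X/\bC}\to \Pic(C)
\]
inducing an isomorphism $\IJ(X)\simeq \Pic^0(C)$ of principally polarized abelian varieties. It restricts to a $G$-equivariant isomorphism from each $G$-invariant connected component of $\bCH^2_{X/\bC}$ onto a $G$-invariant connected component of $\Pic(C)$.
\end{theorem}

Two elementary observations take the place of resolution:
\begin{itemize}
\item A birational map $X\dashrightarrow Y$ which contracts no divisor preserves the intersection form on $\rH^3$, since classes of degree $3$ can be moved off any curve (Lemma~\ref{lemm:graph}).
\item The map $X\dashrightarrow \bP^3$ acquires this property after finitely many blowups of the target, since blowing up the image of a contracted divisor lowers the order of vanishing of the Jacobian determinant (Lemma~\ref{lemm:model}).
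\end{itemize}
To define $\Phi$, we transport a cycle to the blowup of $\bP^3$, intersect it with the exceptional divisors, and project to the centers; $C$ consists of the centers on whose Jacobians this is nonconstant. The only singularities to be resolved are those of curves. The blowup formula for Chow groups, the Torelli theorem, and group cohomology are not needed for Theorem~\ref{thm:main}, and curves of genus $1$ require no separate treatment.

The same construction, combined with the Torelli theorem, gives the criterion for nonbirationality of actions in \cite[Theorem 1.2]{CTT}, see Corollary~\ref{coro:curves}.

The individual steps have classical sources. Lemmas~\ref{lemm:blowup} and~\ref{lemm:theta} are arguments from \cite[Section 3]{CG}; see also \cite[Lemma 2.4]{Scavia}. Lemma~\ref{lemm:model} is an equivariant version of Zariski's procedure for extracting a divisorial valuation \cite[Lemma 2.45]{KM}, with the usual count of discrepancies. Lemma~\ref{lemm:graph} is close to the invariance of intermediate Jacobians under flops \cite{Kollar}. The idea of mapping the whole Chow scheme to the Picard scheme of the centers is due to Benoist and Wittenberg \cite[Theorem C]{BW}. To our knowledge, it has not been observed that Lemmas~\ref{lemm:graph} and~\ref{lemm:model} can replace resolution, even for trivial $G$.

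\section{Intermediate Jacobians and correspondences}
\label{sect:jacob}

The ground field is $\bC$. From now on, {\em threefolds} are smooth, projective, and rationally connected. Actions of the finite group $G$ are regular, but need not be faithful. A {\em $G$-curve} is smooth and projective, and may be disconnected or empty. Integral cohomology is taken modulo torsion, and $\alpha\cdot\beta$ denotes the cup product pairing.

\subsection*{Chow schemes}
A threefold $X$ and a smooth projective curve $B$ give rise to abelian varieties
\begin{align*}
\IJ(X)&=\rH^3(X,\bC)/(\rH^{2,1}(X)+\rH^3(X,\bZ)),\\
\Pic^0(B)&=\rH^1(B,\bC)/(\rH^{1,0}(B)+\rH^1(B,\bZ)).
\end{align*}
We view their principal polarizations as unimodular alternating forms on the lattices $\rH^3(X,\bZ)$ and $\rH^1(B,\bZ)$:
\[
\theta_X(\alpha,\beta)=-\alpha\cdot\beta,\qquad
\theta_B(\alpha,\beta)=\alpha\cdot\beta.
\]
The signs are opposite, by the Hodge--Riemann relations.

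The Abel--Jacobi map identifies the group of algebraically trivial classes in $\CH^2(X)$ with $\IJ(X)$, see \cite[Theorem 1]{BS}. As in \cite[Section 2]{CTT}, the group scheme $\bCH^2_{X/\bC}$ is defined by transporting the scheme structure of $\IJ(X)$ to all cosets of this subgroup.

We use the standard functoriality of Abel--Jacobi maps, see, e.g., \cite[Section 9.2]{VoisinII}: the actions of an algebraic correspondence between smooth projective varieties on Chow groups and on cohomology are compatible with these maps. Thus a cycle of codimension $3$ on a product of threefolds $X\times Y$, respectively, of codimension $2$ on $X\times B$, defines a homomorphism of group schemes
\[
\bCH^2_{X/\bC}\to\bCH^2_{Y/\bC},\quad\text{respectively,}\quad
\bCH^2_{X/\bC}\to\Pic(B).
\]
On the lattices of the identity components, it is given by the action of the cycle on cohomology. In particular, a $G$-action on $X$ induces one on $\bCH^2_{X/\bC}$, and $G$-invariant cycles define equivariant homomorphisms.

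\begin{definition}
A homomorphism between group schemes with principally polarized identity components is {\em polarized} if the induced map of lattices preserves the alternating forms. Products carry the product polarization.
\end{definition}

\subsection*{Blowups}
A blowup of a $G$-threefold will be called {\em admissible} if its center is a $G$-invariant finite set or a $G$-invariant smooth curve, possibly disconnected. The result is again a $G$-threefold.

\begin{lemma}
\label{lemm:blowup}
An admissible blowup $\pi:Y'\to Y$ with center $Z$ yields an equivariant polarized homomorphism
\[
\bCH^2_{Y'/\bC}\to\bCH^2_{Y/\bC}\times\Pic(Z),
\]
where the second factor is omitted if $Z$ is finite.
\end{lemma}

\begin{proof}
We use the additive description of the cohomology of a blowup \cite[Theorem 7.31]{VoisinI}. If $Z$ is finite, $\pi^*$ is an isomorphism on $\rH^3$. It preserves the pairing and has inverse $\pi_*$, so we take $\pi_*$.

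If $Z$ is a curve, let $j:E\hookrightarrow Y'$ be the exceptional divisor and $p:E\to Z$ the projection. We take $(\pi_*,\rho)$, where $\rho=p_*j^*$; both maps are given by $G$-invariant cycles. Every $\alpha\in\rH^3(Y',\bZ)$ has the form
\[
\alpha=\pi^*a+j_*p^*b,\qquad a\in\rH^3(Y,\bZ),\quad b\in\rH^1(Z,\bZ).
\]
For degree reasons, $p_*p^*b=0$ and $a|_Z=0$. As $\cO_E(E)$ has degree $-1$ on the fibers of $p$, we find that $\pi_*\alpha=a$ and $\rho\alpha=-b$. By the projection formula, for all $\beta\in\rH^3(Y',\bZ)$,
\[
\alpha\cdot\beta=a\cdot\pi_*\beta+b\cdot\rho\beta
=\pi_*\alpha\cdot\pi_*\beta-\rho\alpha\cdot\rho\beta.
\]
That is, $\theta_{Y'}(\alpha,\beta)=\theta_Y(\pi_*\alpha,\pi_*\beta)+\theta_Z(\rho\alpha,\rho\beta)$.
\end{proof}

\section{Birational maps in codimension one}
\label{sect:maps}

A birational map of threefolds $\psi:X\dashrightarrow Y$ is regular at the generic point of every prime divisor $D\subset X$. We write $\psi(D)$ for the closure of the image of this point, and say that $D$ is {\em contracted} if $\dim\psi(D)\le 1$.

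\begin{lemma}
\label{lemm:graph}
Let $\psi:X\dashrightarrow Y$ be an equivariant birational map of $G$-threefolds which contracts no divisor, and $\Gamma\subset X\times Y$ the closure of its graph. Then
\[
\Gamma_*:\bCH^2_{X/\bC}\to\bCH^2_{Y/\bC}
\]
is equivariant and polarized.
\end{lemma}

\begin{proof}
Equivariance holds because $\Gamma$ is $G$-invariant. Let $U\subset X$ be the open set of points $x$ such that $\psi$ is regular at $x$ and $\psi^{-1}$ is regular at $\psi(x)$. Then $\psi|_U$ is an open embedding. By assumption, $U$ contains the generic point of every divisor, so that $S=X\setminus U$ has real dimension at most $2$. The exact sequence
\[
\rH^3_c(U,\bR)\to\rH^3(X,\bR)\to\rH^3(S,\bR)=0
\]
shows that every class in $\rH^3(X,\bR)$ is represented by a closed form $a$ with compact support in $U$. Transport $a$ to $\psi(U)$ and extend it by zero to a closed form $a'$ on $Y$. The graph of $\psi|_U$ is Zariski open and dense in $\Gamma$, so for every closed $3$-form $\eta$ on $Y$,
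\[
\Gamma_*[a]\cdot[\eta]=\int_\Gamma\pr_1^*a\wedge\pr_2^*\eta
=\int_U a\wedge\psi^*\eta=\int_Y a'\wedge\eta.
\]
By Poincar\'e duality, $\Gamma_*[a]=[a']$. For two such forms $a,b$ we obtain
\[
\Gamma_*[a]\cdot\Gamma_*[b]=\int_Y a'\wedge b'=\int_U a\wedge b=[a]\cdot[b].
\qedhere
\]
\end{proof}

\begin{lemma}
\label{lemm:model}
Let $X\dashrightarrow X'$ be an equivariant birational map of $G$-threefolds. There is a composition of admissible blowups $Y\to X'$ such that the induced map $\psi_Y:X\dashrightarrow Y$ contracts no divisor.
\end{lemma}

\begin{proof}
For a composition of admissible blowups $Y\to X'$, put
\[
r(Y):=\sum_{D\subset X}\mathrm{ord}_D(\det d\psi_Y),
\]
the sum over prime divisors, with the Jacobian determinant computed in local coordinates at a general point of $D$. Each term is nonnegative, and only divisors outside the locus where $\psi_Y$ is a local isomorphism contribute. Thus $r(Y)\in\bZ_{\ge0}$.

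If $\pi:Y'\to Y$ is an admissible blowup with center $Z$, the chain rule gives
\[
\det d\psi_Y=\psi_{Y'}^*(\det d\pi)\cdot\det d\psi_{Y'}.
\]
Since $\det d\pi$ is regular and vanishes on $\pi^{-1}(Z)$, we have
\begin{equation}
\label{eqn:drop}
r(Y')\le r(Y),\quad\text{strictly if $\psi_Y(D)\subseteq Z$ for some $D$.}
\end{equation}

Choose $Y$ with $r(Y)$ minimal, and suppose that $\psi_Y$ contracts a divisor $D$. Let $Z$ be the union of the $G$-translates of $\psi_Y(D)$, a finite set or a reduced curve. If $Z$ is smooth, blowing it up contradicts minimality, by \eqref{eqn:drop}.

If $Z$ is a singular curve, replace $Y$ by its blowup in the singular points of $Z$. This is admissible, and $r$ remains minimal, by \eqref{eqn:drop}. The curve $Z$ is replaced by its strict transform $Z'$. The finite birational morphism $Z'\to Z$ is not an isomorphism, because it makes the maximal ideals of the singular points invertible. Hence
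\[
\cO_Z\subsetneq\cO_{Z'}\subseteq\cO_{\widetilde Z},
\]
as sheaves on $Z$, where $\widetilde Z$ is the normalization. Since $\cO_{\widetilde Z}/\cO_Z$ has finite length, finitely many such steps make $Z$ smooth, and we reach the same contradiction.
\end{proof}

\begin{example}
Neither $\psi_Y$ nor its inverse has to be regular. Let $G$ be trivial, and let $X$ and $Y$ be obtained by successively blowing up two meeting lines in $\bP^3$, in the two possible orders. Then $X\dashrightarrow Y$ is a flop, and Lemma~\ref{lemm:graph} already applies.
\end{example}

\begin{proposition}
\label{prop:hom}
Let $X$ and $X'$ be equivariantly birational $G$-threefolds. Then there are a $G$-curve $B$ and an equivariant polarized homomorphism
\[
\bCH^2_{X/\bC}\to\bCH^2_{X'/\bC}\times\Pic(B).
\]
\end{proposition}

\begin{proof}
Take $Y\to X'$ as in Lemma~\ref{lemm:model}, and let $B$ be the disjoint union of the one-dimensional centers. Compose the homomorphism of Lemma~\ref{lemm:graph} with those of Lemma~\ref{lemm:blowup}, one for each blowup.
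\end{proof}

\section{Torsors and obstructions}
\label{sect:torsors}

\subsection*{Subvarieties of Jacobians}
We recall three facts from \cite[Chapters 4 and 11]{BL}. A principal polarization is represented by an effective divisor, the theta divisor, unique up to translation. This divisor is ample, so only finitely many translations preserve it. For the Jacobian of a connected curve of genus $g\ge1$, it is an image of the $(g-1)$-st power of the curve, and thus irreducible.

\begin{lemma}
\label{lemm:theta}
Let $A$ and $J_0$ be principally polarized abelian varieties, $B$ a smooth projective curve with components $B_1,\dots,B_n$, and
\[
u:A\to J:=J_0\times\Pic^0(B)
\]
a polarized homomorphism. Let $C$ be the union of those $B_i$ for which the induced map $A\to\Pic^0(B_i)$ is nonzero. Then $u$ is an isomorphism onto $A_0\times\Pic^0(C)$, for an abelian subvariety $A_0\subseteq J_0$.
\end{lemma}

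\begin{proof}
The lattice of $A$ is unimodular, so $u$ embeds it as an orthogonal direct summand of the lattice of $J$. The complement spans a complex subspace, as the polarization has type $(1,1)$. Thus $u$ is an embedding, and $J=A\times A'$, as principally polarized abelian varieties.

Let $p_0,\dots,p_n$ be the projections from $J$ to $J_0$ and to $J_i:=\Pic^0(B_i)$. For suitable theta divisors on the factors (empty on zero factors),
\[
\Theta_A\times A'+A\times\Theta_{A'}=\sum_{i=0}^n p_i^*\Theta_{J_i},
\]
since both sides are theta divisors of $J$. Let $B_i\subseteq C$. The divisor $p_i^*\Theta_{J_i}$ is irreducible, so it is a component of one of the two terms on the left, and is preserved by translations by $A'$ or by $A$. Therefore $\Theta_{J_i}$ is preserved by one of the connected groups $p_i(A')$, $p_i(A)$, and that group is zero. By the definition of $C$, it is $p_i(A')$. This means that $J_i$ is orthogonal to $A'$, i.e., $J_i\subseteq A$. We conclude that
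\[
\Pic^0(C)\subseteq A\subseteq J_0\times\Pic^0(C),
\]
and the assertion holds with $A_0=p_0(A)$.
\end{proof}

If $u$ is equivariant for actions of $G$ on $A$, $J_0$, and $B$, then $C$ and $A_0$ are $G$-invariant, by their definitions.

\subsection*{Projectively linearizable actions}

\begin{theorem}
\label{thm:torsors}
Let $X$ be a threefold with a projectively linearizable $G$-action. There are a $G$-curve $C$ and an equivariant homomorphism $\Phi:\bCH^2_{X/\bC}\to\Pic(C)$ such that
\begin{itemize}
\item[(1)] $\Phi$ induces an equivariant isomorphism $\IJ(X)\simeq\Pic^0(C)$ of principally polarized abelian varieties,
\item[(2)] $\Phi$ maps every $G$-invariant connected component $M$ of $\bCH^2_{X/\bC}$ equivariantly and isomorphically onto a $G$-invariant connected component $N$ of $\Pic(C)$.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:hom} with $X'=\bP^3$, and Lemma~\ref{lemm:theta} to the map on identity components, with $J_0=\IJ(\bP^3)=0$. We obtain a $G$-invariant union of components $C\subseteq B$ such that the composition
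\[
\Phi:\bCH^2_{X/\bC}\to\Pic(B)\to\Pic(C)
\]
satisfies (1).

Write $M=z+\IJ(X)$. Since $\Phi(z+a)=\Phi(z)+\Phi(a)$, it follows from (1) that $\Phi$ maps $M$ isomorphically onto $N:=\Phi(z)+\Pic^0(C)$. As $\Phi$ is equivariant and $M$ is $G$-invariant, $N$ is $G$-invariant and $M\to N$ is equivariant.
\end{proof}

\begin{remark}
All the isomorphisms $M\simeq N$ come from one homomorphism, so they respect the torsor structures and the addition of torsors. When $\IJ(X)=0$, the curve $C$ is empty; one may equally take $C=\bP^1$ and $\Phi=0$.
\end{remark}

\subsection*{Nonlinearizable actions}
In the terminology of \cite[Definition 3.4]{CTT}, the {\em equivariant {\rm IJT}-obstruction vanishes} for $X$ if, for some $G$-curve $C$, there are isomorphisms as in (1) and (2), not necessarily given by a common $\Phi$. A principally polarized abelian variety with $G$-action is {\em irreducible} if it is not a product of two nonzero $G$-invariant principally polarized factors. We recover \cite[Theorem 3.5]{CTT}:

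\begin{theorem}
\label{thm:compare}
Let $X_1$ and $X_2$ be equivariantly birational $G$-threefolds with irreducible intermediate Jacobians. Then the equivariant {\rm IJT}-obstruction vanishes for $X_1$, or there is an equivariant polarized isomorphism $\IJ(X_1)\simeq\IJ(X_2)$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:hom} and Lemma~\ref{lemm:theta} give an equivariant polarized isomorphism
\[
\IJ(X_1)\simeq A_0\times\Pic^0(C),\qquad A_0\subseteq\IJ(X_2),
\]
whose second component extends to an equivariant homomorphism $\bCH^2_{X_1/\bC}\to\Pic(C)$. If $A_0=0$, this homomorphism satisfies (1), hence also (2), and the obstruction vanishes. Otherwise, $\IJ(X_1)\simeq A_0$, by irreducibility. As in the proof of Lemma~\ref{lemm:theta}, $\IJ(X_2)$ is then the product of $A_0$ and its orthogonal complement. Both are $G$-invariant, so that $A_0=\IJ(X_2)$.
\end{proof}

\begin{corollary}
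\label{coro:curves}
Let $X_1$ and $X_2$ be equivariantly birational $G$-threefolds, with equivariant polarized isomorphisms $\IJ(X_i)\simeq\Pic^0(C_i)$. Suppose that the components of each $G$-curve $C_i$ have genus $\ge2$ and form a single $G$-orbit. Then the equivariant {\rm IJT}-obstruction vanishes for $X_1$, or $C_1\simeq C_2$ as $G$-curves.
\end{corollary}

\begin{proof}
By Lemma~\ref{lemm:theta}, the principally polarized factors of $\Pic^0(C_i)$ are the Jacobians of unions of components. Thus $\Pic^0(C_i)$ is irreducible, and by Theorem~\ref{thm:compare} we may assume that there is an equivariant polarized isomorphism $u:\Pic^0(C_1)\to\Pic^0(C_2)$. It matches minimal nonzero factors, so it restricts to $\Pic^0(D_1)\simeq\Pic^0(D_2)$, for components $D_i\subseteq C_i$ with the same stabilizer $H\subseteq G$.

By the Torelli theorem \cite[Theorem 12.1]{Milne}, this restriction equals $\pm f_*$ for an isomorphism $f:D_1\to D_2$. In genus $\ge2$, an isomorphism of curves is determined by its action on Jacobians, hence $f$ is $H$-equivariant. The rule $gx\mapsto gf(x)$, for $g\in G$ and $x\in D_1$, defines the required isomorphism $C_1\simeq C_2$.
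\end{proof}

\end{document}
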